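\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}

\title{Critical percolation on random regular graphs by counting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Joos and Perarnau proved that critical percolation on a random $d$-regular graph with $n$ vertices has a largest component of order $n^{2/3}$, uniformly over $3\leq d\leq n-1$.
We give a short and self-contained proof of their theorem, with a smaller error probability.
The only fact about random regular graphs that we need is an upper bound on the expected number of cycles of each length, which follows from a single switching.
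The rest is a second moment argument in a fixed graph, and uses no martingales.
\end{abstract}
\maketitle

\section{Introduction}

Suppose $3\leq d\leq n-1$ and $dn$ is even.
We write $\cG_{n,d}$ for the family of simple $d$-regular graphs on a fixed set $V$ of $n$ vertices, and $G_{n,d}$ for a uniformly random member of this family.
Given a graph $G$, declare its edges \emph{open} independently with probability $p$, and let $G_p$ be the spanning subgraph formed by the open edges.
We abbreviate $(G_{n,d})_p$ to $G_{n,d,p}$, and we denote by $L_1(H)$ the number of vertices in a largest component of a graph $H$.

A giant component appears in $G_{n,d,p}$ when $p$ passes $1/(d-1)$.
This is due to Erd\H os and R\'enyi~\cite{ER} for $d=n-1$ and to Goerdt~\cite{Goerdt} for fixed $d$.
In both cases $L_1(G_{n,d,p})$ is of order $n^{2/3}$ when $(d-1)p=1+O(n^{-1/3})$; see~\cite{LPW,NPmart} for $d=n-1$, and Nachmias and Peres~\cite{NPreg} and Pittel~\cite{Pittel} for fixed $d$.
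Joos and Perarnau~\cite{JP} extended this to all degrees, as had been predicted in~\cite{NPreg}.
Our purpose is to give a simpler proof of their result, in the following explicit form.

\begin{theorem}\label{thm:main}
Suppose $\lambda\in\R$, and suppose $n\geq|\lambda|^3$ and $3\leq d\leq n-1$ are integers with $dn$ even.
If $p=\frac{1+\lambda n^{-1/3}}{d-1}$ and $A\geq\max\{2^{24},2^{10}\lambda^2\}$, then
$$
\Pro\big[L_1(G_{n,d,p})\notin[A^{-1}n^{2/3},An^{2/3}]\big]\leq 16|\lambda|A^{-1}+2^{28}A^{-3/2}\leq 20A^{-1/2}\;.
$$
\end{theorem}

The bound $20A^{-1/2}$, for large $n$ and $A$, is Theorem~1 in~\cite{JP}.
For fixed $d$, much sharper tail estimates are known~\cite{DAsmall,DAR}.
The upper bound on $L_1$ holds in every $d$-regular graph~\cite[Proposition~1]{NPreg}, so the difficulty lies in the lower bound. We prove both.

The proof in~\cite{JP} follows the martingale method of Nachmias and Peres~\cite{NPreg,NPmart}, which De~Ambroggio~\cite{DAsimple} later streamlined for fixed $d$ and for $d=n-1$.
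It exposes $G_{n,d}$ and the percolation together, one edge at a time.
This calls for switching estimates conditional on the history of the process, bounds on the first two moments of its increments, concentration for the explored set, and two rounds of optional stopping.

We avoid all of these steps by treating the two sources of randomness separately.
By monotonicity, we may lower $p$ to $q=(1-\epsilon)/(d-1)$, where $\epsilon$ is a large multiple of $n^{-1/3}$.
At this value, sums over non-backtracking walks are convergent geometric series.
They bound the expected order of the component of a vertex from above, and the overcount is controlled by the numbers of cycles in the graph.
If there are few cycles, then this expectation is of order $\epsilon^{-1}$ on average, and Chebyshev's inequality yields a component with $\Omega(\epsilon^{-2})$ vertices.

\medskip

\textbf{Related arguments.}
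Several ideas below come from percolation on transitive graphs.
The closest work is that of Nachmias~\cite{Nachmias}, who compared a transitive graph with its covering tree and obtained components of order $n^{2/3}$ under a condition on the return probabilities of the non-backtracking walk.
The hypothesis of Lemma~\ref{lem:large} is an analogue of his condition, with cycles in place of returns; it needs no transitivity, and the comparison is made by the direct count in Lemma~\ref{lem:moments}.
To pass from the expected order of a subcritical component to the largest component, we follow the second moment approach of Borgs, Chayes, van der Hofstad, Slade and Spencer~\cite{BCHSS}, including their variance bound.
The bound on $\Exp_G[|C(v)|^2]$ in Lemma~\ref{lem:moments} is the tree-graph bound of Aizenman and Newman~\cite{AN}.
Lemma~\ref{lem:small} is a standard estimate, which we derive from the generating function known as the magnetisation (see~\cite{AB,BCHSS}).
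Bounding subgraph probabilities by switchings goes back to McKay~\cite{McKay}, and we use the same two-edge switching as~\cite{JP}.

\medskip

\textbf{Organisation of the paper.}
Section~\ref{sec:walks} defines the two sums on which the proof rests.
Section~\ref{sec:switch} counts the cycles of $G_{n,d}$, and Section~\ref{sec:analysis} treats percolation on an arbitrary regular graph.
The two parts are combined in Section~\ref{sec:proof}.

\section{Walks and cycles}\label{sec:walks}

Let $G\in\cG_{n,d}$, where $d\geq 3$ here and throughout.
We write $\Pro_G$ and $\Exp_G$ when $G$ is fixed and only the percolation is random, and $C(v)$ for the vertex set of the open component containing $v$.

All walks and paths have a direction, and they may have length zero.
A walk $x_0x_1\ldots x_\ell$ is \emph{non-backtracking} if $x_{i-1}\neq x_{i+1}$ for all $0<i<\ell$.
It is a \emph{rooted cycle}, with root $x_0$, if $\ell\geq3$, $x_\ell=x_0$ and $x_0,\ldots,x_{\ell-1}$ are distinct.
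Let $c_\ell(G)$ be the number of rooted cycles of length $\ell$ in $G$.

Given $0<\epsilon<1$, we set
$$
q:=\frac{1-\epsilon}{d-1}
$$
and give a walk of length $\ell$ the \emph{weight} $q^\ell$.
If a walk repeats no edge, then its weight is the probability that it is open in $G_q$.
The non-backtracking walks that start at a given vertex have total weight
\begin{align}\label{eq:w}
w:=1+\sum_{\ell\geq1}d(d-1)^{\ell-1}q^\ell=\frac{1+q}{\epsilon}\;,\qquad\text{so}\qquad \frac1\epsilon\leq w\leq\frac2\epsilon\;.
\end{align}
By reversal, the same is true of those that end at a given vertex.
We measure the cycles of $G$ by
$$
K(G):=\sum_{\ell=3}^n\ell\, c_\ell(G)\,q^\ell\;.
$$

\section{The switching method and the number of cycles}\label{sec:switch}

The following lemma contains everything we use about the distribution of $G_{n,d}$.

\begin{lemma}\label{lem:cycles}
Suppose $3\leq\ell\leq n$. Then $\Exp[c_\ell(G_{n,d})]\leq36(d-1)^\ell$.
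Consequently, $\Exp[K(G_{n,d})]\leq36\epsilon^{-2}$ for every $0<\epsilon<1$.
\end{lemma}
\begin{proof}
Let $P$ be a path with $\ell$ vertices, from $x$ to $y$, in the complete graph on $V$. We claim that
\begin{align}\label{eq:close}
\Pro[P+xy\subseteq G_{n,d}]\leq\frac{16d}{n}\cdot\Pro[P\subseteq G_{n,d}]\;.
\end{align}
This is trivial if $n\leq16d$, so we may assume that $d+1\leq 4d/3\leq n/12$.

Let $G\in\cG_{n,d}$ contain $P+xy$.
Choose an ordered pair $(a,b)$ with $ab\in E(G)\sm E(P)$ such that $a$ is neither equal nor adjacent to $x$, and $b$ is neither equal nor adjacent to $y$.
As $d\geq3$, the number of choices is at least
$$
dn-2n-2d(d+1)\geq dn/3-dn/6=dn/6\;.
$$
Since $xy\in E(G)$, the vertices $x,y,a,b$ are distinct.
Replacing the edges $xy,ab$ by $xa,yb$ therefore gives a graph $G'\in\cG_{n,d}$ that contains $P$.
Each $G'$ arises from at most $d^2$ triples $(G,a,b)$, because $a$ and $b$ are neighbours in $G'$ of $x$ and $y$, respectively, and $(G',a,b)$ determines $G$.
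Double counting gives~\eqref{eq:close}.

A $d$-regular graph on $V$ has at most $nd(d-1)^{\ell-2}$ paths with $\ell$ vertices.
Summing~\eqref{eq:close} over $P$, we obtain
$\Exp[c_\ell(G_{n,d})]\leq16d^2(d-1)^{\ell-2}\leq36(d-1)^\ell$.
The second statement follows from $\sum_{\ell\geq1}\ell(1-\epsilon)^\ell\leq\epsilon^{-2}$.
\end{proof}

\section{Analysis of percolation on a fixed graph}\label{sec:analysis}

We first show that $w$ is a good estimate for the average of $\Exp_G[|C(v)|]$ when $K(G)$ is small.

\begin{lemma}\label{lem:moments}
Suppose $G\in\cG_{n,d}$ and $0<\epsilon<1$. Then, in $G_q$, every vertex $v$ satisfies
$\Exp_G[|C(v)|]\leq w$ and $\Exp_G[|C(v)|^2]\leq w^3$. Moreover,
\begin{align}\label{eq:mean}
\sum_{v\in V}\Exp_G[|C(v)|]\geq nw-w^2K(G)\;.
\end{align}
\end{lemma}
\begin{proof}
Each vertex of $C(v)$ is the end of an open path from $v$, which gives the first bound.
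If $x,y\in C(v)$, then for some vertex $z$ there are three edge-disjoint open paths, from $v$ to $z$, from $z$ to $x$ and from $z$ to $y$.
The expected number of such triples of paths, over all $x,y,z$, is at most $w^3$. This gives the second bound.

For~\eqref{eq:mean}, define a \emph{detour} to be a tuple $(\alpha,\Gamma,y,\beta)$, where $\Gamma$ is a rooted cycle of $G$, say with root $x$, where $y$ is a vertex of $\Gamma$, and where $\alpha$ and $\beta$ are non-backtracking walks such that $\alpha$ ends at $x$ and $\beta$ starts at $y$.
Its weight is the product of the weights of $\alpha$, $\Gamma$ and $\beta$.
Let $D_1$ and $D_2$ be the total weights of the detours with $y=x$ and with $y\neq x$, respectively. Then
$$
D_1+D_2=w^2K(G)\;.
$$

Consider a non-backtracking walk that is not a path.
When it first revisits a vertex $x$, it completes a cycle $\Gamma$ rooted at $x$.
So it is the concatenation $\alpha\Gamma\beta$ for some detour $(\alpha,\Gamma,x,\beta)$ of the same weight.
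These walks thus have total weight at most $D_1$, and the expected number of open paths is at least $nw-D_1$.

Call an open path $P$ \emph{ambiguous} if some other open path $Q$ has the same start and the same end.
In this case, let $x$ be the last vertex of the common initial segment of $P$ and $Q$, and let $y$ be the next vertex of $Q$ that lies on $P$.
As $Q$ is a path, $y$ comes after $x$ on $P$.
Let $\Gamma$ be the rooted cycle that goes from $x$ to $y$ along $P$ and returns along $Q$, and let $\alpha$ and $\beta$ be the parts of $P$ up to $x$ and from $y$ onwards.
The detour $(\alpha,\Gamma,y,\beta)$ has $y\neq x$, is open, repeats no edge, and determines $P$.
A detour that repeats no edge is open with probability equal to its weight, so the expected number of ambiguous paths is at most $D_2$.

Finally, $\sum_v|C(v)|$ counts the ordered pairs of vertices joined by an open path, and hence it is at least the number of open paths that are not ambiguous.
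Its expectation is therefore at least $nw-D_1-D_2$.
\end{proof}

The next lemma limits the contribution of small components to~\eqref{eq:mean}. It will also give the upper bound in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:small}
Suppose $G\in\cG_{n,d}$, $0\leq\delta\leq1$ and $0\leq p\leq\frac{1+\delta}{d-1}$. Then, in $G_p$, for every vertex $v$ and every real $m>0$,
$$
\Exp_G[\min\{|C(v)|,m\}]\leq16\delta m+8\sqrt m\;.
$$
\end{lemma}
\begin{proof}
By monotonicity, we may assume that $p=\frac{1+\delta}{d-1}$.
Let $T\leq\infty$ be the total size of a Galton--Watson tree with offspring distribution $\mathrm{Bin}(d-1,p)$, and let $\theta:=\Exp[1-e^{-T/m}]$.
A breadth-first search of $C(v)$ tests $d$ edges at $v$ and at most $d-1$ new edges at any other vertex.
Treating one neighbour of $v$ as a second root, we see that $|C(v)|$ is stochastically dominated by the sum of two copies of $T$.
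Since $\min\{t,1\}\leq2(1-e^{-t})$ for $t\geq0$, it follows that
$$
\Exp_G[\min\{|C(v)|,m\}]\leq2\,\Exp[\min\{T,m\}]\leq4m\theta\;.
$$
Bernoulli's inequality with exponent $(d-1)/2\geq1$ gives $(1-p\theta)^{(d-1)/2}\geq1-(1+\delta)\theta/2\geq0$.
Conditioning on the first generation of the tree, we obtain
$$
1-\theta=e^{-1/m}(1-p\theta)^{d-1}\geq\Big(1-\frac{(1+\delta)\theta}{2}\Big)^2-\frac1m\geq1-(1+\delta)\theta+\frac{\theta^2}{4}-\frac1m\;.
$$
Thus $\theta(\theta-4\delta)\leq4/m$, and so $\theta\leq4\delta+2/\sqrt m$.
\end{proof}

Together, the two lemmas produce a large component in any regular graph with few cycles.

\begin{lemma}\label{lem:large}
Suppose $G\in\cG_{n,d}$ and $0<\epsilon<1$ are such that $K(G)\leq\epsilon n/4$. Then
$$
\Pro_G\big[L_1(G_q)<(32\epsilon)^{-2}\big]\leq\frac{2^{11}}{\epsilon^3n}\;.
$$
\end{lemma}
\begin{proof}
Let $m:=(32\epsilon)^{-2}$, let $I_v$ be the indicator of the event $|C(v)|\geq m$, and let $Z:=\sum_vI_v$.
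By~\eqref{eq:w} we have $wK(G)\leq n/2$, so the right-hand side of~\eqref{eq:mean} is at least $nw/2$.
Lemma~\ref{lem:small} with $\delta=0$ gives $\Exp_G[|C(v)|(1-I_v)]\leq8\sqrt m=1/(4\epsilon)\leq w/4$ for every $v$.
Hence, by the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments},
$$
\frac{nw}{4}\leq\sum_{v\in V}\Exp_G[|C(v)|I_v]\leq\big(nw^3\cdot\Exp_G[Z]\big)^{1/2}\;,
$$
that is, $\Exp_G[Z]\geq n/(16w)$.

Conditional on $C(v)=S$, the other components are distributed as those of $(G-S)_q$.
As $G-S$ is a subgraph of $G$, their expected contribution to $Z$ is at most $\Exp_G[Z]$.
Therefore
$$
\Exp_G[Z^2]=\sum_{v\in V}\Exp_G[I_vZ]\leq\sum_{v\in V}\Exp_G\big[I_v\cdot(|C(v)|+\Exp_G[Z])\big]\leq nw+\Exp_G[Z]^2\;.
$$
Chebyshev's inequality and~\eqref{eq:w} now give
\[
\Pro_G[Z=0]\leq\frac{nw}{\Exp_G[Z]^2}\leq\frac{256w^3}{n}\leq\frac{2^{11}}{\epsilon^3n}\;.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

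It remains to choose the parameters. Let $\delta:=|\lambda|n^{-1/3}$, and note that $\delta\leq1$.

\medskip

\noindent\textbf{Upper bound:}
Let $m:=An^{2/3}$.
If some component has more than $m$ vertices, then $\sum_v\min\{|C(v)|,m\}\geq m^2$.
Lemma~\ref{lem:small} applies to every outcome of $G_{n,d}$, so Markov's inequality gives
\begin{align}\label{eq:upper}
\Pro[L_1(G_{n,d,p})>An^{2/3}]\leq\frac{n(16\delta m+8\sqrt m)}{m^2}=16|\lambda|A^{-1}+8A^{-3/2}\;.
\end{align}

\smallskip

\noindent\textbf{Lower bound:}
Since $L_1\geq1$, we may assume that $A<n^{2/3}$.
Let $\epsilon:=A^{1/2}n^{-1/3}/32$, so that $0<\epsilon<1$ and $(32\epsilon)^{-2}=A^{-1}n^{2/3}$.
The assumption $A\geq2^{10}\lambda^2$ gives $\epsilon\geq\delta$.
Hence $q\leq p$, and we can couple the two percolations so that $G_{n,d,q}\subseteq G_{n,d,p}$.
By Lemma~\ref{lem:cycles} and Markov's inequality, $K(G_{n,d})>\epsilon n/4$ with probability at most $144/(\epsilon^3n)$.
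Applying Lemma~\ref{lem:large} to all other outcomes of $G_{n,d}$ and using $\epsilon^3n=2^{-15}A^{3/2}$, we obtain
\begin{align}\label{eq:lower}
\Pro[L_1(G_{n,d,p})<A^{-1}n^{2/3}]\leq\frac{144+2^{11}}{\epsilon^3n}\leq2^{27}A^{-3/2}\;.
\end{align}

Adding~\eqref{eq:upper} and~\eqref{eq:lower} proves the first inequality of the theorem.
The second holds because the assumptions on $A$ give $16|\lambda|A^{-1/2}\leq1/2$ and $2^{28}A^{-1}\leq16$.
\qed

\end{document}
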